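\documentclass{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{float}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ch}{ch}

\title[Chow stability of fibrations over curves]{Chow stability of fibrations over curves and elliptic surfaces of any index}
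\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Chow stability of varieties fibered over a curve, in embeddings for which the fibers are small. When the generic fiber is stable we obtain a criterion that allows arbitrary degenerate fibers and is sharp up to cases of equality. In particular, we describe the stability of elliptic surfaces, with or without a section, in terms of their singular fibers, and we recover Miranda's compactification of the moduli space of rational elliptic surfaces as a normalized Chow quotient.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we determine how the degenerate fibers of a fibration over a curve control the stability of its total space, in the sense of geometric invariant theory (GIT). The motivating examples are elliptic surfaces.

Miranda described the stability of rational elliptic surfaces with section through two auxiliary models, namely pencils of cubics \cite{Mir80} and Weierstrass equations \cite{Mir81}. In both cases the answer depends only on the types of the singular fibers. He then conjectured that the same answer holds for the Chow point of the surface itself, and he proved the unstable case for certain polarizations \cite{Mir83}. A rational elliptic surface of index $m>1$ has no section and no Weierstrass equation, but it comes from a Halphen pencil. The stability of these pencils was described by Zanardini for $m=2$ \cite{Zan} and by Hattori and Zanardini for every $m$ \cite{HZ}. However, it can depend on the plane model, and such models exist only for rational surfaces. Here we work with the Chow point, which is available for every polarized elliptic surface and, indeed, for every polarized fibration.

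Let $B$ be a smooth projective curve of genus $g$ over an algebraically closed field $\Bbbk$, and let $\cE$ be a vector bundle of rank $r$ on $B$. By a \textbf{fibration} we mean an integral subvariety $X\subset\PP(\cE)$ whose generic fiber over $B$ is geometrically integral and Chow stable, of dimension $n\geq 1$ and degree $d$. Nothing is assumed about the other fibers or about the singularities of $X$. If $H=\cO(1)|_X$, the \textbf{height} of Cornalba--Harris and Bost \cite{CH,Bost} is
\[
\hgt(X)\doteq\frac{r\,H^{n+1}}{(n+1)d}-\deg\cE .
\]
Twisting $\cE$ by a line bundle changes neither $X$ nor its height. Once $b\doteq\lfloor\deg\cE/r\rfloor$ is large, $V\doteq H^0(B,\cE)$ embeds $X$ in $\PP(V)$. These are the embeddings we consider.

Following Koll\'ar \cite{Kol}, we call $X$ \textbf{minimal} if its height cannot be lowered by modifying $\cE$ at a point. Every fibration has a minimal model with the same generic fiber. In Section \ref{local} we attach two numbers to each $q\in B$. The number $\gamma_q\geq0$ is the largest drop in height that a modification at $q$ with rational weights can produce. The number $\theta_q$ measures the stability of $X$ along the fiber over $q$, in the spirit of Mumford's stability of local rings \cite[\S3]{Mum}.

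Our main results are Theorems \ref{m1}, \ref{m2} and \ref{m3}. The first holds in any characteristic, and the other two are stated over $\CC$.

\begin{thm}\label{m1}
Let $X$ be a fibration. For $b\gg0$ the following statements hold.
\begin{enumerate}[(i)]
\item If $\theta_q>0$ for all $q$, and either $g\geq1$ or $\gamma_q<\frac12\hgt(X)$ for all $q$, then $X\subset\PP(V)$ is Chow stable.
\item If $\theta_q<0$ for some $q$, or if $g=0$ and $\gamma_q>\frac12\hgt(X)$ for some $q$, then $X\subset\PP(V)$ is Chow unstable.
\item If $X$ is minimal, then $\theta_q\geq\frac1{2r}$ for all $q$. In this case the bound on $b$ depends only on $n,r,d,g,\hgt(X)$ and the difference between the extreme Harder--Narasimhan slopes of $\cE$.
\end{enumerate}
\end{thm}

Thus a minimal fibration over a curve of positive genus is always stable. Over $\PP^1$ it behaves like a binary form: it is stable when each fiber carries less than half of the height.

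\begin{thm}\label{m2}
Let $f:Y\to B$ be a relatively minimal projective elliptic surface. Let $L$ be an $f$-nef line bundle whose degree $d$ on the fibers is at least three times the multiplicity of every fiber. Let $X$ be the image of $Y$ under $|L+bF|$, where $F$ is a general fiber and $b\gg0$.
\begin{enumerate}[(i)]
\item If $g\geq1$, or if $Y$ has non-negative Kodaira dimension, then $X$ is Chow stable.
\item Let $Y$ be rational of index $m$, and write $d=ma$. Then $X$ is Chow stable if every non-multiple fiber $F_q$ satisfies
\[
\lct(Y,F_q)>\frac{a-2}{2(ma-2)},
\]
and $X$ is Chow unstable if one of them satisfies the opposite strict inequality.
\end{enumerate}
\end{thm}

In particular, rational elliptic surfaces of index $m\geq3$ are always stable, and so are those of index two without a fiber of type $II^*$. A surface of index two with such a fiber is stable for $a=3$ and unstable for $a\geq5$. Equality in (ii) occurs only for $II^*$ with $(m,a)=(2,4)$, which we leave open, and for $I_n^*$ with $m=1$. We settle the latter case for Weierstrass fibrations.

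\begin{thm}\label{m3}
For every $a\geq3$ there is an integer $b_0$ such that the following holds for $b\geq b_0$. Let $W\to\PP^1$ be the Weierstrass model of a rational elliptic surface $Y$ with section $S$, embedded by $|aS+bF|$. Then
\begin{enumerate}[(i)]
\item $W$ is Chow stable if and only if all fibers of $Y$ are reduced;
\item $W$ is Chow semistable if and only if $Y$ has no fiber of type $II^*$, $III^*$ or $IV^*$.
\end{enumerate}
Moreover, Miranda's compactification \cite{Mir81} is the normalization of the closure of the locus of these surfaces in the GIT quotient of the Chow variety.
\end{thm}

This is the trichotomy that Miranda predicted, but the order of the quantifiers matters. In the form recorded in \cite[\S1.2]{Hat}, his conjecture concerns all high multiples of an arbitrary polarization. Hattori points out there that this form fails for fibers of type $I_n^*$, and Remark \ref{order} shows that $b_0$ cannot be linear in $a$. We do not prove stability for high multiples of a fixed polarization.

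Chow stability is classical for curves \cite{Mum}, surfaces of general type \cite{Gie} and ruled surfaces \cite{Mor}; see \cite{Sey} for projective bundles. For fibrations with singular fibers, the closest earlier work is Hattori's criterion for the adiabatic K-stability of Calabi--Yau fibrations over curves \cite{Hat}, which underlies the moduli spaces of \cite{HH}. Together with Donaldson's theorem \cite{Don}, it gives the Chow stability of high multiples of a polarization when the total space is smooth. It does not apply to embeddings of fixed fiber degree, and the answers differ: Hattori's threshold $\frac1{2m}$ is only the limit of ours as $a\to\infty$. Our proofs are algebraic and do not use K-stability.

\subsection*{Organization}

In Section \ref{criterion} we write the Hilbert--Mumford criterion in terms of volumes. In Section \ref{local} we define the local invariants and estimate the contribution of one fiber. Theorem \ref{m1} is proved in Section \ref{global}. Section \ref{elliptic} is devoted to elliptic surfaces and contains the proofs of Theorems \ref{m2} and \ref{m3}.

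\section{Stability Criterion for Chow Points}\label{criterion}

Let $X\subset\PP(V)$ be a nondegenerate integral variety with homogeneous coordinate ring $R$, and let $N=\dim V$. A one-parameter subgroup amounts to a basis of $V$ with rational weights $w_1,\ldots,w_N$. Let $V^\lambda$ be the span of the basis vectors of weight $\geq\lambda$, and let $R_k^\lambda\subset R_k$ be the span of the monomials of degree $k$ and weight $\geq k\lambda$. We put
\begin{equation}\label{mu}
h(\lambda)\doteq\dim V^\lambda,\qquad
\varphi(\lambda)\doteq\lim_{k\to\infty}\frac{\dim R_k^\lambda}{\dim R_k},\qquad
\mu\doteq\int_{\min w_i}^{\max w_i}(N\varphi-h)\,d\lambda .
\end{equation}
By \cite[Proposition 2.11]{Mum}, $\mu$ is a positive multiple of the Hilbert--Mumford weight of the Chow form. So $X$ is stable (resp.\ semistable) if and only if $\mu>0$ (resp.\ $\mu\geq0$) whenever the weights are not all equal. We will use three further facts.

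First, for a fixed basis $\mu$ is a rational piecewise linear function of the weights, determined by the set of monomials in the Chow form. There are finitely many such sets. Hence a stable variety satisfies
\begin{equation}\label{margin}
\mu\geq\kappa N(\max w_i-\min w_i),
\end{equation}
where $\kappa>0$ depends only on $N$ and on the dimension and degree of the variety.

Second, by Kempf's theorem \cite{Kem}, an unstable variety has a filtration with $\mu<0$ that is invariant under all of its projective automorphisms.

Third, let $\nu$ be a valuation of the function field of $X$ with value group $\ZZ^{\dim X}$, and let $\Delta_X$ be the corresponding Okounkov body of $R$. Boucksom and Chen \cite[\S1]{BC} associate to the filtration a concave function $\Psi:\Delta_X\to[\min w_i,\max w_i]$, its \textbf{concave transform}. The value $\Psi(x)$ is the supremum of those $\lambda$ for which $x$ lies in the closed convex hull of the points $\nu(\sigma)/k$ with $0\neq\sigma\in R_k^\lambda$. For $\lambda<\max w_i$ one has
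\begin{equation}\label{bc}
\varphi(\lambda)=\frac{\vol\{\Psi\geq\lambda\}}{\vol\Delta_X},
\qquad\text{and therefore}\qquad
\mu=\frac{N}{\vol\Delta_X}\int_{\Delta_X}\Psi-\sum w_i .
\end{equation}

Now let $X\subset\PP(\cE)$ be a fibration, with $b$ large and $V=H^0(B,\cE)$. Write $X=\operatorname{Proj}_B\cA$, where $\cA=\bigoplus\cA_k$ is the integral quotient of $\operatorname{Sym}\cE$ that defines $X$. Each $\cA_k$ is a vector bundle, of rank $r_k\sim dk^n/n!$ and degree $H^{n+1}k^{n+1}/(n+1)!+O(k^n)$. We set
\[
\Phi_0\doteq\deg\cE+\hgt(X),\qquad \Phi\doteq\Phi_0\,\varphi,\qquad \tau\doteq r(1-g)-\hgt(X).
\]
Then $\Phi_0=\lim r\deg\cA_k/(kr_k)$ and $\Phi_0=rb+O(1)$. Riemann--Roch gives $N=\Phi_0+\tau$, so that
\begin{equation}\label{mu2}
\mu=\int(\Phi-h+\tau)\,d\lambda-\tau\int(1-\varphi)\,d\lambda .
\end{equation}

\begin{lema}\label{volume}
Let $\lambda<\max w_i$ be rational, and assume that $V^\lambda$ generates a subsheaf of $\cE$ of rank $r$. If $\cJ_k\subset\cA_k$ is the subsheaf generated by $R_k^\lambda$, then
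\[
\Phi(\lambda)=\Phi_0-\lim_k\frac{r\operatorname{length}(\cA_k/\cJ_k)}{kr_k},
\]
where the limit is taken over sufficiently divisible $k$.
\end{lema}

\begin{proof}
By Gordan's lemma $\bigoplus_k R_k^\lambda$ is finitely generated. So for $k$ large and divisible, $U\doteq R_k^\lambda$ satisfies $R_{kj}^\lambda=U^j$ for all $j$. Moreover $U\supset\sigma^{k-1}V$, where $\sigma$ is a basis vector of maximal weight. Hence $U$ generates $\cO(1)$ on $\operatorname{Proj}_B\bigoplus_j\cJ_{kj}$ and defines a morphism that is birational onto its image. It follows that $\dim U^j$ and $\deg\cJ_{kj}$ are both asymptotic to $\cO(1)^{n+1}j^{n+1}/(n+1)!$. Thus $\varphi(\lambda)=\lim\deg\cJ_k/\deg\cA_k$, which is the assertion.
\end{proof}

All the functions of $\lambda$ that we integrate are differences of monotone functions. We will therefore check inequalities between them at rational $\lambda$ only.

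\section{A Local Description}\label{local}

Throughout this section we fix a fibration $X$ and a point $q\in B$. We write $\cO=\cO_{B,q}$, with uniformizer $t$ and valuation $v$, and we put $\Lambda_0=\cE_q$ and $A_k=(\cA_k)_q$.

\subsection{Weighted lattices}

Let $\cO_p=\cO[t^{1/p}]$. A \textbf{weighted lattice} is a module
\[
\Lambda=\bigoplus_{i=1}^r\cO_p\,t^{\alpha_i}\sigma_i,
\]
where the $\sigma_i$ form a basis of $\cE\otimes\Bbbk(B)$ and $\alpha_i\in\frac1p\ZZ$. When $p=1$ we call it a lattice. We extend scalars to larger rings $\cO_p$ without mention. For real $x$, we denote by $t^x\Lambda$ the set of vectors whose coordinates in a basis of $\Lambda$ have valuation $\geq x$.

For free $\cO_p$-modules $M$ and $M'$ that span the same vector space, let $\ell(M/M')$ be the valuation of the determinant of a basis of $M'$ in a basis of $M$. If $M'\subset M$, it equals $\frac1p\dim_\Bbbk M/M'$. Let $\Lambda^k$ be the module generated by the products of $k$ elements of $\Lambda$ in the coordinate ring of the generic fiber. We define
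\[
\ell(\Lambda)\doteq\ell(\Lambda_0/\Lambda),\qquad
e(\Lambda)\doteq\lim_k\frac{r\,\ell(A_k/\Lambda^k)}{kr_k},\qquad
G(\Lambda)\doteq\ell(\Lambda)-e(\Lambda).
\]
Replacing $\Lambda$ by $t^x\Lambda$, with $x$ rational, adds $rx$ to both $\ell$ and $e$.

The number $G(\Lambda)$ is a change of height. Indeed, pull $\cE$ back to the cover of $B$ defined by $t^{1/p}$, replace its stalk over $q$ by $\Lambda$, and let $X_\Lambda$ be the closure of the generic fiber in the new projective bundle. Comparing the degrees of the bundles $\cA_k$ gives
\begin{equation}\label{change}
\hgt(X_\Lambda)=p\,\big(\hgt(X)+G(\Lambda)\big).
\end{equation}

\begin{defi}
We put $\gamma_q\doteq-\inf G(\Lambda)$, the infimum being taken over all weighted lattices. We say that $X$ is \textbf{minimal} at $q$ if $G(\Lambda)\geq0$ for every lattice $\Lambda$.
\end{defi}

The Chow form of the generic fiber is a form of multidegree $(d,\ldots,d)$ on $\cE^{\oplus(n+1)}$. It spans a line subbundle of degree $-H^{n+1}$ in the bundle of such forms (see \cite{Bost,Zha}). Let $\ch$ be a generator of this subbundle at $q$, and write $\ch=\sum c_Iu^I$ in the coordinates given by the basis $\sigma_i$. Applying the degree formula to both $X$ and $X_\Lambda$, we find
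\begin{equation}\label{chow}
e(\Lambda)=\frac r{(n+1)d}\,\min_I\big(v(c_I)+\langle I,\alpha\rangle\big).
\end{equation}
Here $\langle I,\alpha\rangle$ is the weight of $u^I$ when the coordinates along $\sigma_i$ have weight $\alpha_i$. In particular, $\gamma_q$ does not depend on the choice of $t$.

\begin{lema}\label{proper}
There is a positive integer $C$, depending only on $n,r,d$ and $\hgt(X)$, with the following properties.
\begin{enumerate}[(i)]
\item We have $0\leq\gamma_q\leq\hgt(X)$, and $\gamma_q=0$ for all but finitely many $q$. The infimum defining $\gamma_q$ is attained, and $C\gamma_q\in\ZZ$.
\item Every weighted lattice satisfies
\[
t^{\ell(\Lambda)/r+\beta}\Lambda_0\subset\Lambda\subset t^{\ell(\Lambda)/r-\beta}\Lambda_0,
\qquad\text{where }\beta=C\big(1+\max(G(\Lambda),0)\big).
\]
\end{enumerate}
\end{lema}

\begin{proof}
Cover the stable locus in the space of forms by finitely many affine open sets $U_P=\{P\neq0\}$, where $P$ is a homogeneous $SL_r$-invariant. Choose $P$ with $P(\ch)\neq0$. Then $P(\ch)$ is the local expression of a nonzero section of a line bundle on $B$ of degree $\frac{(n+1)d}r\deg P\cdot\hgt(X)$.

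After rescaling $\Lambda$ we may assume that $\ell(\Lambda)=0$, so that $\Lambda=\mathsf g\Lambda_0$ for a matrix $\mathsf g$ of determinant one. By (\ref{chow}) we have $G(\Lambda)=-\frac r{(n+1)d}v(\ch\circ\mathsf g)$, where $v$ denotes the least valuation of a coefficient. Since $P(\ch)=P(\ch\circ\mathsf g)$, we obtain
\begin{equation}\label{invariant}
\gamma_q\leq\frac{r\,v(P(\ch))}{(n+1)d\,\deg P}\leq\hgt(X).
\end{equation}
This proves the first sentence of (i). For a fixed basis, (\ref{chow}) expresses $G$ as a maximum of affine functions of $\alpha$. Their linear parts lie in a fixed finite set and their constant terms lie in $\frac1{(n+1)d}\ZZ$. By linear programming, the minimum of such a function is attained at a rational point and has bounded denominator. This completes (i).

The action on the stable locus is proper \cite[Corollary 2.5]{GIT}. So the map $SL_r\times U_P\to U_P\times U_P$ given by the action and the projection is finite. The entries of $\mathsf g$ therefore satisfy fixed monic equations, whose coefficients are polynomials in $1/P(\ch)$ and in the coefficients of $\ch$ and $\ch\circ\mathsf g$. Thus these entries, and those of $\mathsf g^{-1}$, have valuation at least $-\beta$ for a suitable $C$.
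\end{proof}

On lattices $G$ takes values in $\frac1{(n+1)d}\ZZ$, so Lemma \ref{proper} also shows that minimal models exist.

\subsection{Chains of lattices}

A \textbf{chain} is a decreasing, left-continuous family of lattices $(\Lambda_\lambda)_{0\leq\lambda\leq T}$ that starts at $\Lambda_0=\cE_q$. We require $T$ and the finitely many jumps to be rational. For rational $\lambda\in[0,T]$ we put
\[
J_k^\lambda\doteq\sum_{\lambda_1+\cdots+\lambda_k\geq k\lambda}\Lambda_{\lambda_1}\cdots\Lambda_{\lambda_k}\subset A_k,\qquad
e(\lambda)\doteq\lim_k\frac{r\,\ell(A_k/J_k^\lambda)}{kr_k},
\]
and
\[
\Gamma(\lambda)\doteq\ell(\Lambda_\lambda)-e(\lambda).
\]
The limit is taken over divisible $k$, and it exists because $\bigoplus_k J_k^\lambda$ is finitely generated. The function $e$ is non-decreasing, and we extend it monotonically to $[0,T]$. Note that $\Gamma=0$ as long as $\Lambda_\lambda=\Lambda_0$.

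\begin{defi}
We define $\theta_q$ as the infimum, over all non-constant chains, of the ratio between $\int_0^T\Gamma\,d\lambda$ and the length of the interval $\{\lambda:\Lambda_\lambda\neq\Lambda_0\}$.
\end{defi}

As in Mumford's treatment of curves \cite[\S4]{Mum}, we estimate $\Gamma$ by interpolating between the steps of a chain. We say that a vector $\sigma$ is \textbf{admissible} at $\lambda$ if $\sigma^k\in J_k^\lambda\cO_p$ for some $k\geq1$. The identity $(t^{i/p}\sigma)^p=\sigma^{p-i}(t\sigma)^i$ shows that, for rational $\alpha\in[0,1]$,
\begin{equation}\label{interp}
\sigma\in\Lambda_x,\ \ t\sigma\in\Lambda_y
\quad\Longrightarrow\quad
t^\alpha\sigma\text{ is admissible at every }\lambda\leq(1-\alpha)x+\alpha y .
\end{equation}

\begin{lema}\label{compare}
If a weighted lattice $\Lambda$ is generated by vectors that are admissible at $\lambda$, then
\[
\Gamma(\lambda)\geq\ell(\Lambda_\lambda)-\ell(\Lambda)+G(\Lambda).
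\]
In particular, $\Gamma(\lambda)\geq G(\Lambda_\lambda)\geq-\gamma_q$.
\end{lema}

\begin{proof}
Choose a basis of $\Lambda$ made of admissible vectors, and an exponent $k$ that works for all of them. A monomial of degree $kj$ in this basis is a product of $k$-th powers and of one monomial of degree $kj'$ with $j'\leq r$. The modules $J_{kj'}^\lambda$ have full rank. So there is an integer $c$, independent of $j$, such that $t^c\Lambda^{kj}\subset J_{kj}^\lambda\cO_p$. Letting $j\to\infty$ gives $e(\lambda)\leq e(\Lambda)$.
\end{proof}

\begin{prop}\label{weak}
If $X$ is minimal at $q$, then $\theta_q\geq\frac1{2r}$.
\end{prop}

\begin{proof}
By Lemma \ref{compare} we have $\Gamma\geq0$. Let $x<T$ be a jump of a chain, and let $\Lambda_{x+}$ be the value of the chain just after $x$. Choose a lattice $\Lambda$ with $\Lambda_{x+}\subset\Lambda\subset\Lambda_x$ and $\ell(\Lambda/\Lambda_{x+})=1$. Let $y\leq T$ be the largest number such that $t\Lambda\subset\Lambda_y$. Then $y>x$, and $y$ is a jump or equals $T$.

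Let $\lambda=(1-\alpha)x+\alpha y$ with $0<\alpha\leq1$. By (\ref{interp}), Lemma \ref{compare} applies to $t^\alpha\Lambda$, and it gives
\[
\Gamma(\lambda)\geq1-r\alpha+G(\Lambda)\geq1-r\alpha .
\]
Hence $\int_x^y\Gamma\geq(y-x)\int_0^{1/r}(1-r\alpha)\,d\alpha=(y-x)/2r$. Starting from the first jump, finitely many such intervals $(x,y]$ partition $\{\lambda:\Lambda_\lambda\neq\Lambda_0\}$.
\end{proof}

For chains that go deep we need the sharp constant. It comes from splitting a chain and its translate by $t$ simultaneously.

\begin{lema}\label{shift}
Fix a chain and a rational number $x\in[0,T]$. For $\lambda\geq x$, let $\rho(\lambda)$ be the dimension of $(t^{-1}\Lambda_\lambda\cap\Lambda_x)/\Lambda_\lambda$. Then
\[
\int_x^T\Gamma\,d\lambda\geq\frac12\int_x^T\rho\,d\lambda-\gamma_q(T-x).
\]
\end{lema}

\begin{proof}
The modules $\Lambda_\lambda$ and $t^{-1}\Lambda_\lambda\cap\Lambda_x$, for $x\leq\lambda\leq T$, define two filtrations of the finite-dimensional vector space $\Lambda_x/\Lambda_T$. Any two filtrations have a common adapted basis. Lifting one, we find vectors $\sigma_j$ and numbers $x\leq u_j\leq u_j'\leq T$ such that $\sigma_j\in\Lambda_{u_j}$, $t\sigma_j\in\Lambda_{u_j'}$ and
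\[
\sum_j(u_j-x)=\int_x^T\ell(\Lambda_\lambda/\Lambda_T)\,d\lambda,\qquad
\sum_j(u_j'-u_j)=\int_x^T\rho\,d\lambda .
\]
Fix $p$. Let $\Lambda'_\lambda$ be the $\cO_p$-module generated by $\Lambda_T$ and by the vectors $t^{i/p}\sigma_j$ with $0\leq i<p$ and $\lambda\leq u_j+\frac ip(u_j'-u_j)$. These generators contain a basis, so $\Lambda'_\lambda$ is a weighted lattice. They are admissible at $\lambda$ by (\ref{interp}). The vectors $t^{i/p}\sigma_j$ are linearly independent over $\Bbbk$ modulo $\Lambda_T\cO_p$, and so
\[
\int_x^T\ell(\Lambda'_\lambda/\Lambda_T)\,d\lambda\geq\sum_j(u_j-x)+\frac{p-1}{2p}\sum_j(u_j'-u_j).
\]
Thus $\int_x^T\big(\ell(\Lambda_\lambda)-\ell(\Lambda'_\lambda)\big)\geq\frac{p-1}{2p}\int_x^T\rho$. We now apply Lemma \ref{compare}, use $G(\Lambda'_\lambda)\geq-\gamma_q$, and let $p\to\infty$.
\end{proof}

\begin{prop}\label{sharp}
Assume that $\theta_q\geq\theta>0$, and let $0<\eps<1$. There is an integer $\ell^*$, depending only on $\eps,\theta,n,r,d$ and $\hgt(X)$, such that every chain satisfies
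\[
\int_0^T\Gamma\,d\lambda\geq(1-\eps)\Big(\frac r2-\gamma_q\Big)\cdot\big|\{\lambda:\ell(\Lambda_\lambda)\geq\ell^*\}\big| .
\]
\end{prop}

\begin{proof}
Write $I=\int_0^T\Gamma$ and $\gamma=\gamma_q$. Since $I\geq0$, we may assume $\gamma<r/2$. Fix a large integer $M$. With $C$ as in Lemma \ref{proper}, define
\[
\ell_0=1,\qquad\ell_{j+1}=r\big(\ell_j+C(1+M)\big),\qquad x_j=\max\{\lambda:\ell(\Lambda_\lambda)<\ell_j\}.
\]
Then $T-x_0\leq I/\theta$. Choose $j<M$ with $x_{j+1}-x_j\leq(T-x_0)/M$, and take $x=x_j$ in Lemma \ref{shift}.

Let $\lambda>x_{j+1}$. If $G(\Lambda_\lambda)\leq M$, then Lemma \ref{proper} gives $\Lambda_\lambda\subset t^{\ell_j}\Lambda_0\subset t\Lambda_{x_j}$, and so $\rho(\lambda)=r$. Otherwise $\Gamma(\lambda)>M$. Since $\Gamma+\gamma\geq0$, in both cases
\[
\rho(\lambda)\geq r-\frac rM\big(\Gamma(\lambda)+\gamma\big).
\]
Truncating the chain at $x_j$ can only decrease $\Gamma$, so $\int_0^{x_j}\Gamma\geq0$. Lemma \ref{shift} now yields
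\begin{align*}
I&\geq\Big(\frac r2-\gamma\Big)(T-x_{j+1})-\gamma(x_{j+1}-x_j)-\frac r{2M}\big(I+\gamma(T-x_0)\big)\\
&\geq\Big(\frac r2-\gamma\Big)(T-x_M)-\frac IM\Big(\frac\gamma\theta+\frac r2+\frac{r\gamma}{2\theta}\Big).
\end{align*}
It remains to take $M$ large and $\ell^*=\ell_M$.
\end{proof}

\section{Stability of Fibrations over Curves}\label{global}

We fix an integer $c$ such that, for every $q\in B$, the bundle $\cE(-sq)$ is globally generated with vanishing $H^1$ when $s\leq b-c$, and has no sections when $s>b+c$. It can be chosen to depend only on $g$ and on the difference between the extreme slopes of $\cE$.

\subsection{Sufficient conditions for (semi)stability}

In this subsection filtrations are normalized so that $\min w_i=0$ and $\max w_i=1$. We denote by $\cE_\lambda\subset\cE$ the subsheaf generated by $V^\lambda$. The local estimates apply as long as $\cE_\lambda$ has full rank and no $H^1$. We first show that the remaining values of $\lambda$ are negligible.

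\begin{lema}\label{tail}
Let $0<\eps<1$, and let $b$ be large in terms of $\eps,n,r,d,g,c$ and $\hgt(X)$. For every filtration with $\mu\leq0$ there is a rational number $T\in[1-\eps,1)$ such that
\begin{enumerate}[(i)]
\item $\int_T^1(\Phi-h)\,d\lambda\geq-\eps$;
\item $\cE_\lambda$ has rank $r$ and $H^1(B,\cE_\lambda)=0$ for all $\lambda\leq T$.
\end{enumerate}
\end{lema}

\begin{proof}
Fix a point $o\in B$, with uniformizer $t$, such that $\cA\otimes\Bbbk(o)$ is a domain and the fiber $X_o$ is Chow stable. For a subspace $U\subset V$ and an integer $s\geq0$, the \textbf{slice} $U_s$ is the image of $t^{-s}\big(U\cap H^0(\cE(-so))\big)$ in $\cE\otimes\Bbbk(o)$. Thus $\dim U=\sum_s\dim U_s$. We call $s$ \textbf{full} at $\lambda$ if $\dim V^\lambda_s=r$, and \textbf{partial} if $0<\dim V^\lambda_s<r$. Let $y(\lambda)$ and $z(\lambda)$ be the numbers of full and of partial values of $s$. At $\lambda=0$ every $s\leq b-c$ is full, and the slices with $s>b+c$ vanish.

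Let $\Delta$ be an Okounkov body of $X_o$. On $X$ we use the order of vanishing along $X_o$, followed by the valuation that defines $\Delta$. Then (\ref{bc}) becomes $\Phi(\lambda)=r\vol\{\Psi\geq\lambda\}/\vol\Delta$. Monomials in a slice lift to $R$, so
\begin{equation}\label{full}
s\text{ is full at }\lambda\quad\Longrightarrow\quad\{s\}\times\Delta\subset\{\Psi\geq\lambda\}.
\end{equation}
By convexity $\Phi\geq r(y-1)$. As $h\leq r(y+z)$, we get
\begin{equation}\label{crude}
\Phi-h\geq-r(1+z).
\end{equation}

Suppose that $s$ is full at $0$. Then $(V_s^\lambda)_\lambda$ is a filtration of $\cE\otimes\Bbbk(o)$. Let $\bar w_s$ be the mean of its weights, and let $\osc_s$ be the difference between the largest and the smallest of them. Its concave transform is at most $\Psi(s,\cdot)$. Let $\psi(s)$ be the mean of $\Psi(s,\cdot)$ over $\Delta$. Applying (\ref{margin}) and (\ref{bc}) to $X_o$, we obtain
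\begin{equation}\label{slice}
\psi(s)\geq\bar w_s+\kappa\osc_s .
\end{equation}
The function $\psi$ is defined and concave on the interval of all real $s$ with $\{s\}\times\Delta\subset\Delta_X$. So its integral dominates its trapezoidal sums, and
\[
\int_0^1\Phi\geq r\Big(\sum_{s=0}^{b-c}\psi(s)-1\Big),\qquad\text{whereas}\qquad
\int_0^1h\leq r\Big(\sum_{s=0}^{b-c}\bar w_s+2c\Big).
\]
Since $\mu\leq0$, we have $\int_0^1(\Phi-h)\leq|\tau|$. Hence $\sum_{s=0}^{b-c}\osc_s$ is bounded independently of $b$, and
\[
\int_0^1z\,d\lambda\leq\sum_{s=0}^{b-c}\osc_s+2c\leq C_1
\]
for a constant $C_1$. Put $\eps'=\eps/2r$, and choose $\delta>0$ with $\eps'\log(\eps'/\delta)>C_1$. The step function $z$ cannot exceed $\eps'/(1-\lambda)$ throughout $(1-\eps',1-\delta)$. So there is a rational number $T$ with
\[
\delta\leq1-T\leq\eps'\qquad\text{and}\qquad(1-T)z(T)\leq\eps'.
\]

We claim that $y(T)>g$. Otherwise $\int_T^1h\leq(1-T)h(T)\leq r(g+1)$, and (\ref{crude}) gives
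\[
\int_T^1\Phi\leq|\tau|+r(1+C_1)+r(g+1).
\]
But $\Psi$ is concave and non-negative with maximum $1$, so $\Phi(\lambda)\geq(1-\lambda)^{n+1}\Phi_0$. The left side is therefore at least $\delta^{n+2}\Phi_0/(n+2)$, which is impossible for large $b$.

Let $\Sigma$ be the set of those $s$ that are full at $T$. On the convex hull of $\Sigma$, the function $\psi-T$ is concave with values in $[0,1-T]$. Using trapezoidal sums and (\ref{slice}) again, we find
\[
\int_T^1\Phi\geq r\sum_{s\in\Sigma}(\bar w_s-T)-r(1-T),\qquad
\int_T^1h\leq r\sum_{s\in\Sigma}(\bar w_s-T)+r(1-T)z(T).
\]
This proves (i).

If $U\subset V$ generates a subsheaf of rank less than $r$, then all slices of $U$ have dimension less than $r$, because they lie in the fiber of the saturation of that subsheaf. For $\lambda\leq T$, such a subspace of $V^\lambda$ thus has codimension at least $y(T)>g$. In particular, $\cE_\lambda$ has rank $r$. If $H^1(\cE_\lambda)\neq0$, then Serre duality gives a nonzero map $\cE_\lambda\to\omega_B$. The kernel of $V^\lambda\to H^0(\omega_B)$ would then be such a subspace, of codimension at most $g$. This proves (ii).
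\end{proof}

\begin{proof}[Proof of Theorem \ref{m1} (i)]
By Lemma \ref{proper} and Proposition \ref{weak}, there is a number $\theta\in(0,1]$ with $\theta_q\geq\theta$ for all $q$. Let $\eps$ be small and $b$ large, and suppose that some filtration has $\mu\leq0$. Take $T$ as in Lemma \ref{tail}.

For each $q$, the stalks of $(\cE_\lambda)_{0\leq\lambda\leq T}$ form a chain. Let $\ell_q(\lambda)$ and $\Gamma_q(\lambda)$ be its colength and its function $\Gamma$. Since $H^1(\cE_\lambda)=0$, we have
\[
u(\lambda)\doteq h^0(\cE_\lambda)-h(\lambda)=N-\sum_q\ell_q(\lambda)-h(\lambda)\geq0 .
\]
At each $q$, the subsheaf generated by $R_k^\lambda$ contains the module $J_k^\lambda$ of the chain. So Lemma \ref{volume} gives $\Phi-h+\tau\geq u+\sum_q\Gamma_q$ on $[0,T]$. Put
\[
I\doteq\int_0^Tu+\sum_q\int_0^T\Gamma_q .
\]
Every term of this sum is non-negative. By (\ref{mu2}) and Lemma \ref{tail},
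\begin{equation}\label{main}
\mu\geq I-\tau\int_0^1(1-\varphi)-(1+|\tau|)\eps .
\end{equation}
If $\lambda>0$ and $\cE_\lambda=\cE$, then $u(\lambda)\geq1$. Once $\cE_\lambda$ differs from $\cE$ at a point $q$, it does so for all larger $\lambda$, and the definition of $\theta_q$ applies. Therefore
\begin{equation}\label{first}
I\geq\theta T .
\end{equation}
If $\tau\leq0$, this gives $\mu>0$ for small $\eps$, a contradiction. Since $\hgt(X)\geq0$, the case $g\geq1$ is settled.

Assume now that $g=0$ and $\tau=r-\hgt(X)>0$. Let $\eta=\frac12\hgt(X)-\max_q\gamma_q>0$, so that $\frac r2-\gamma_q\geq\frac\tau2+\eta$ for all $q$. By Proposition \ref{sharp} there is an integer $\ell^*\geq1$, independent of $b$ and of the filtration, such that
\begin{equation}\label{deep}
\int_0^T\Gamma_q\geq\frac{\tau+\eta}2\,\big|\{\lambda\leq T:\ell_q(\lambda)\geq\ell^*\}\big|\qquad\text{for all }q.
\end{equation}
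Put $M=\lceil r/\theta\rceil\ell^*$ and
\[
x=\max\Big\{\lambda\leq T:\sum_q\ell_q(\lambda)\leq M\Big\},\qquad
T_1=\max\{\lambda\leq T:N-h(\lambda)\leq M+r\}.
\]
If $x<T$, then one of two things happens throughout $(x,T]$: either some point $q$ has $\ell_q\geq\ell^*$, or at least $r/\theta$ points have $\ell_q>0$. Since $r\geq\frac{\tau+\eta}2$, in both cases $\sum_q\int\Gamma_q\geq\frac{\tau+\eta}2(T-x)$. Moreover, if $T_1<x$, then $u>r$ on $(T_1,x]$. Hence
\begin{equation}\label{second}
I\geq\frac{\tau+\eta}2(T-T_1).
\end{equation}

It remains to estimate $\varphi$. At $T_1$, all but at most $M+r$ of the values $s\leq b-c$ are full. At $T$, at least one value is full, as we saw in the proof of Lemma \ref{tail}. So (\ref{full}) and the concavity of $\Psi$ give
\[
\Phi\big((1-\alpha)T_1+\alpha T\big)\geq(1-\alpha)\,r\,(b-c-M-r)\qquad\text{for }0\leq\alpha\leq1 .
\]
Since $\Phi$ is non-increasing and $\Phi_0=rb+O(1)$, it follows that
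\[
\int_0^1(1-\varphi)\leq\frac{T-T_1}2+\eps+O(1/b).
\]
We combine (\ref{first}) and (\ref{second}) with weights $\frac\eta{\tau+\eta}$ and $\frac\tau{\tau+\eta}$ and substitute in (\ref{main}). The terms in $T-T_1$ cancel, and we are left with
\[
\mu\geq\frac{\eta\,\theta}{\tau+\eta}(1-\eps)-(1+2\tau)\eps-O(1/b).
\]
This is positive for $\eps$ small and $b$ large, which is again a contradiction.
\end{proof}

The same argument treats one of the cases of equality.

\begin{prop}\label{symmetric}
Let $X$ be a minimal fibration over $\PP^1$ with $\gamma_q\leq\frac12\hgt(X)$ for all $q$. Assume that the automorphisms of $\PP(\cE)$ that preserve $X$, $\cO(1)$ and the ruling have no common fixed point on $\PP^1$. Then $X$ is Chow semistable for $b\gg0$.
\end{prop}

\begin{proof}
By Kempf's theorem it suffices to consider invariant filtrations, and we may assume $\tau>0$. The inequality $\gamma_q<\frac12\hgt(X)$ was used only through (\ref{deep}), when some point has $\ell_q\geq\ell^*$ on $(x,T]$. For an invariant filtration there are then at least two such points. By Proposition \ref{sharp}, with $\ell^*$ large, each contributes at least $\frac38\tau(T-x)$. So (\ref{second}) holds with $\eta=\tau/2$, and the rest of the proof is unchanged.
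\end{proof}

\subsection{Necessary conditions for (semi)stability}

\begin{proof}[Proof of Theorem \ref{m1} (ii)]
Suppose that $\theta_q<0$, and choose a chain with $\int_0^T\Gamma<0$. Let $\cE_\lambda\subset\cE$ be the subsheaf with stalk $\Lambda_\lambda$ at $q$ that equals $\cE$ elsewhere. For large $b$, these finitely many sheaves are globally generated and have no $H^1$. Put $V^\lambda=H^0(\cE_\lambda)$ for $\lambda\leq T$ and $V^\lambda=0$ for $\lambda>T$. Then $h=N-\ell(\Lambda_\lambda)$, and $\Phi=\Phi_0-e(\lambda)$ by Lemma \ref{volume}. Hence $\mu=\int_0^T\Gamma+O(1/b)<0$.

Suppose next that $g=0$ and $\gamma_q>\frac12\hgt(X)$. By Lemma \ref{proper} there is a weighted lattice $\Lambda=\bigoplus\cO_p\,t^{\alpha_i}\sigma_i$ with
\[
\ell(\Lambda)=0,\qquad e(\Lambda)=\gamma_q,\qquad t^C\Lambda_0\subset\Lambda\subset t^{-C}\Lambda_0 .
\]
Put $V^\lambda=V\cap t^\lambda\Lambda$. The weights lie in $[-C,b+c+C]$. Let $C\leq\lambda\leq b-c-C-1$. Then $V^\lambda$ is the space of sections of the subsheaf of $\cE$ with stalk $\bigoplus\cO\,t^{\lceil\lambda+\alpha_i\rceil}\sigma_i$ at $q$. This subsheaf contains $\cE(-(b-c)q)$, so it has no $H^1$ and its sections generate a sheaf of rank $r$. Thus
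\[
h(\lambda)=N-r\lambda-\sum_{i=1}^r\big(\lceil\lambda+\alpha_i\rceil-\lambda-\alpha_i\big),
\]
and the last sum is periodic in $\lambda$ with mean $r/2$. On the other hand $R_k^\lambda\subset t^{k\lambda}\Lambda^k$, so Lemma \ref{volume} gives $\Phi(\lambda)\leq\Phi_0-\gamma_q-r\lambda$. Therefore
\[
N\varphi(\lambda)\leq N-\gamma_q-r\lambda-\frac{\tau\lambda}b+O(1/b).
\]
The remaining values of $\lambda$ form two intervals of bounded length. On them $N\varphi-h$ is bounded above, by monotonicity of $\varphi$ and $h$. Altogether,
\[
\mu\leq b\Big(\frac r2-\gamma_q-\frac\tau2\Big)+O(1)=b\Big(\frac{\hgt(X)}2-\gamma_q\Big)+O(1),
\]
which is negative for large $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m1} (iii)]
The first assertion is Proposition \ref{weak}. By Lemma \ref{proper}, the numbers $\frac12\hgt(X)-\gamma_q$ have bounded denominators. So for a minimal fibration all the constants used above depend only on $n,r,d,g,c$ and $\hgt(X)$. The same holds in Proposition \ref{symmetric}.
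\end{proof}

\begin{exe}
Let $X\subset\PP^1\times\PP^2$ be the total space of a pencil of complex plane sextics with a smooth member. Its discriminant is a binary form of degree $75$. Assume that every root has multiplicity at most $37$. Here $\hgt(X)=\frac14$, and (\ref{invariant}) applied to the discriminant gives $\gamma_q\leq\frac{37}{75}\cdot\frac14<\frac18$. On lattices $G$ takes values in $\frac14\ZZ$, so $X$ is minimal. Hence $X$, embedded by $\cO(b,1)$, is Chow stable for $b\gg0$.
\end{exe}

\section{Stability of Elliptic Surfaces}\label{elliptic}

From now on $\Bbbk=\CC$. Let $f:Y\to B$ and $L$ be as in Theorem \ref{m2}, and let $\chi=\chi(\cO_Y)$. We denote by $m_q$ the multiplicity of the fiber $F_q$. We put $c_q=\lct(Y,F_q)$ if $m_q=1$, and $c_q=1$ otherwise. These numbers are listed in Table \ref{fibers}.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
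\hline
\textbf{Kodaira type} & ${}_mI_n$ & $II$ & $III$ & $IV$ & $I_n^*$ & $IV^*$ & $III^*$ & $II^*$\\
\hline
$c_q$ & $1$ & $5/6$ & $3/4$ & $2/3$ & $1/2$ & $1/3$ & $1/4$ & $1/6$\\
\hline
\textbf{Euler number} & $n$ & $2$ & $3$ & $4$ & $n+6$ & $8$ & $9$ & $10$\\
\hline
\end{tabular}
\caption{Thresholds and Euler numbers of the fibers}
\label{fibers}
\end{table}

The Euler number of $F_q$ is $12(1-c_q)$ plus the order of the pole of the $j$-invariant at $q$. So Noether's formula and the canonical bundle formula \cite[Chapter V]{BHPV} read
\begin{equation}\label{cbf}
\chi=\frac{\deg j}{12}+\sum_q(1-c_q),\qquad
K_Y\equiv\Big(2g-2+\chi+\sum_q\big(1-\tfrac1{m_q}\big)\Big)F .
\end{equation}

The system $|L+bF|$ is free for $b\gg0$. Indeed, $L+bF-K_Y$ is then nef, with large square and with degree at least two on every horizontal curve. By Reider's theorem \cite{Rei}, a base point would give an effective vertical divisor $E$ with $(L\cdot E,E^2)=(0,-1)$ or $(1,0)$. But $E^2$ is even, and $E^2=0$ implies $L\cdot E\geq d/m_q\geq3$ for some $q$.

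We take $\cE=f_*L$, and we let $X\subset\PP(\cE)$ be the image of $Y$. Its generic fiber is a genus one normal curve of degree $d\geq3$, which is Chow stable \cite[Theorem 4.15]{Mum}. So $X$ is a fibration with $n=1$ and $r=d$, and the embeddings of Theorem \ref{m2} are those of Theorem \ref{m1}.

\subsection{The local invariants of the singular fibers}

For curves of degree at most four, the next result is closely related to the minimization theory of \cite{CFS,Sad}.

\begin{prop}\label{minimal}
The fibration $X$ is minimal, and
\[
\hgt(X)=\frac{d-2}2\,\chi+\frac d2\sum_q\Big(1-\frac1{m_q}\Big).
\]
\end{prop}

\begin{proof}
Let $\cE'\subset\cE$ be a subsheaf of rank $d$, and let $X'\subset\PP(\cE')$ be the corresponding model. After a twist we may assume that $\cE'$ is ample and globally generated. Let $Z\to Y$ be a sequence of blow-ups that resolves the map to $X'$, and let $M$ be the pullback of $\cO(1)$ to $Z$. We still write $f$ for the map $Z\to B$. Then $\cE'\subset f_*M$. Let $j$ be the length of $R^1f_*M$. Riemann--Roch on $Z$ and on $B$ gives
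\begin{equation}\label{rr}
\hgt(X')\geq\frac{M^2}2-\deg f_*M
=\Big(\frac{K_Y\cdot L}2-\chi+d(1-g)\Big)+\frac{K_{Z/Y}\cdot M}2-j,
\end{equation}
with equality when $\cE'=\cE$ and $Z=Y$.

We claim that $K_{Z/Y}\cdot M\geq2j$. A general $D\in|M|$ is a smooth curve, finite of degree $d$ over $B$. The sheaf $R^1f_*M$ is the cokernel of the boundary map $f_*(M|_D)\to R^1f_*\cO_Z$, whose target is a line bundle. By relative duality, the transpose of this map is the restriction
\[
f_*\omega_{Z/B}\to f_*(\omega_{Z/B}|_D).
\]
Let $j_q$ be the length of $R^1f_*M$ at $q$, and let $\omega$ be a generator of $f_*\omega_{Z/B}$ at $q$. Then $\omega|_D$ is divisible by $t^{j_q}$. Over $q$, the divisor of $\omega$ is $K_q+(1-\frac1{m_q})f^*q$, where $K_q$ is the part of $K_{Z/Y}$ over $q$. Hence
\[
K_q\cdot M\geq(j_q-1)d+\frac d{m_q}.
\]
The right side is at least $2j_q$ when $j_q\geq1$, and $K_q\cdot M\geq0$ in any case. This proves the claim.

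In particular $j=0$ when $\cE'=\cE$ and $Z=Y$. So the bracket in (\ref{rr}) equals $\hgt(X)$, and (\ref{cbf}) gives the stated value. The claim then shows that $\hgt(X')\geq\hgt(X)$ for every $\cE'$. Every lattice is contained in $\cE_q$ after multiplication by a power of $t$, so $X$ is minimal.
\end{proof}

\begin{prop}\label{gamma}
For every $q\in B$ we have
\[
\gamma_q=\frac{d-2}2(1-c_q)+\frac d2\Big(1-\frac1{m_q}\Big).
\]
\end{prop}

\begin{proof}
Call the right side $\gamma$. Choose the uniformizer $t\in\CC(B)$ at $q$ to be a unit at every other point whose fiber is singular or multiple. Let $p$ be any multiple of $12m_q$, and let $B'\to B$ be the cyclic cover defined by $t^{1/p}$. Let $f':Y'\to B'$ be the relatively minimal model of the pullback of $Y$. Its fiber over $q$ is non-multiple and of type $I_n$ for some $n\geq0$ \cite[V.10]{BHPV}. Away from this fiber, $Y'$ is the fiber product.

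Fix a nonzero section of $L$ on the generic fiber of $Y$. Let $L'$ be the line bundle on $Y'$ that agrees with the pullback of $L$ away from the fiber over $q$, and for which this section has no zero or pole along the components of that fiber. Then $L'$ is $f'$-nef and Galois invariant. The stalk $\Lambda$ of $f'_*L'$ over $q$ thus has a basis of eigenvectors for the Galois group. In other words, it is a weighted lattice.

We apply Proposition \ref{minimal} to $(Y',L')$. By (\ref{cbf}) we have $\chi(\cO_{Y'})=p(\chi-1+c_q)$, and each multiple fiber other than $F_q$ appears $p$ times on $Y'$. Hence $\hgt(X_\Lambda)=p(\hgt(X)-\gamma)$, and (\ref{change}) gives $G(\Lambda)=-\gamma$. Moreover $X_\Lambda$ is minimal, so $G\geq-\gamma$ on all weighted lattices defined over $\cO_p$. As $p$ was an arbitrary multiple of $12m_q$, we conclude that $\gamma_q=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}]
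By Theorem \ref{m1} and Proposition \ref{minimal}, we may assume that $g=0$, and we only need to compare $2\gamma_q$ with $\hgt(X)$.

If $Y$ has non-negative Kodaira dimension, then $\chi+\sum(1-1/m_q)\geq2$, and so $\hgt(X)\geq d-2$. A non-multiple fiber has $2\gamma_q\leq\frac56(d-2)$, and a multiple fiber has $2\gamma_q=d-d/m_q\leq d-3$. This proves (i).

If $Y$ is rational of index $m$, then $\chi=1$ and $\hgt(X)=d-2-\frac{a-2}2$. The multiple fiber has $2\gamma_q=d-a<\hgt(X)$. Any other fiber has
\[
\hgt(X)-2\gamma_q=(d-2)c_q-\frac{a-2}2,
\]
and (ii) follows.
\end{proof}

\subsection{The stability of $W$ when there is a fiber of type $I_n^*$}

Let $W$ be given by $y^2=x^3+f_4x+f_6$, where $f_4$ and $f_6$ are forms of degrees four and six in $t_0,t_1$. We fix $a\geq3$, and from now on $b$ denotes the coefficient in $aS+bF$. Then
\[
\cE=\cO(b)\oplus\cO(b-2)\oplus\cO(b-3)\oplus\cdots\oplus\cO(b-a)
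\]
does not depend on $W$, and $aS+bF$ is very ample on $W$ for $b>a$.

Suppose that there is a fiber of type $I_n^*$ over $t_1=0$. The action of the diagonal torus of $SL_2$ degenerates $(f_4,f_6)$ to $(\alpha t_0^2t_1^2,\beta t_0^3t_1^3)$, with $(\alpha,\beta)\neq(0,0)$. If $n=0$, the limit has two fibers of type $I_0^*$. If $n\geq1$, it is the non-normal surface
\[
W_\infty:\quad y^2=x^2(x+t_0t_1).
\]
The generic fiber of $W_\infty$ is a nodal curve, which is not Chow stable. So this surface requires a separate argument.

\begin{prop}\label{nodal}
The surface $W_\infty$ is Chow semistable for $b\gg0$.
\end{prop}

\begin{proof}
All implied constants in this proof depend only on $a$.

\emph{Step 1: the Okounkov body.} Put $t=t_1/t_0$ and $\xi=x/t$, so that $y=t^{3/2}\xi\sqrt{1+\xi}$. The space $V$ has the basis
\[
t^{s/2}\xi^{j/2}\quad(j\text{ even}),\qquad t^{s/2}\xi^{(j-1)/2}\sqrt{1+\xi}\quad(j\text{ odd}),
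\]
where $j\in\{0,2,3,\ldots,a\}$, $j\leq s\leq2b-j$ and $s\equiv j\pmod 2$. We use the valuation $(s,i)$, where $s$ is the order in $t^{1/2}$ and $i$ is the order in $\xi$ of the leading coefficient. The Okounkov body is the trapezoid
\[
0\leq i\leq a/2,\qquad2i\leq s\leq2b-2i,
\]
and $N$ exceeds its area by $a/2+1$.

The torus $\CC^\times$ acts on $W_\infty$ by rescaling $t^{1/2}$ and fixing $\xi$, and the involution $t_0\leftrightarrow t_1$ replaces $s$ by $2b-s$. Suppose that $W_\infty$ is unstable. By Kempf's theorem there is a filtration with $\mu<0$ that is invariant under both. We normalize it so that its extreme weights are $0$ and $1$. In each eigenspace of the torus, choose a basis adapted both to the filtration and to the order in $\xi$. Let $\sigma_{s,i}$ be the basis vector of valuation $(s,i)$, and let $w(s,i)$ be its weight. Then $\Psi(s,i)\geq w(s,i)$, and both functions are symmetric under $s\mapsto2b-s$.

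For real $i\in[0,a/2]$, let $\psi(i)$ be the mean of $\Psi$ on the row of height $i$. The function $\psi$ is concave, with values in $[0,1]$. Let $\bar\psi$ be its mean.

\emph{Step 2: the rows.} Put $k=\lfloor(a-1)/2\rfloor$ and $i_*=\lfloor a/2\rfloor$. For an integer $0\leq i\leq i_*$, the valuations of the basis vectors divide the row of height $i$ into $n_i$ equal intervals. Here $n_i=2b-4i$ if $1\leq i\leq k$, and $n_i=b-2i$ if $i=0$ or $i=k+1$. We define
\[
E_i\doteq(n_i+1)\psi(i)-\sum_sw(s,i),\qquad E\doteq\sum_{i=0}^{i_*}E_i .
\]
On a row, $\Psi$ is concave and symmetric, so its minimum is $\Psi(2i,i)$. The trapezoidal rule gives $\sum_s\Psi(s,i)\leq n_i\psi(i)+\Psi(2i,i)$. Hence $E_i\geq0$, and $E_i\geq\psi(i)$ if the row contains a weight equal to $0$. The mean of $\Psi$ over the trapezoid is $\bar\psi+O(1/b)$, so (\ref{bc}) becomes
\begin{equation}\label{rows}
\mu=\int_0^{a/2}(2b-4i+1)\psi(i)\,di+\bar\psi-\sum_{i=0}^{i_*}(n_i+1)\psi(i)+E+O(1/b).
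\end{equation}

\emph{Step 3: the equation of $W_\infty$.} Put $l=b-2k$ and $\delta=\psi(k)-\psi(k+\frac12)$. We claim that
\begin{equation}\label{excess}
E_k\geq(l-1)\delta-O(1/b)\ \text{ for $a$ odd},\qquad
E_k\geq l\delta-O(1)\ \text{ for $a$ even}.
\end{equation}
Let $P$ and $Q$ be the piecewise linear functions that interpolate $w(\cdot,k)$ at the even and at the odd values of $s$, respectively. By concavity, $\Psi(\cdot,k)$ dominates each of them on its domain. Up to scalars,
\[
\sigma_{s,k}=t^{s/2}\xi^k\sqrt{1+\xi}\quad(s\text{ odd}),\qquad
\sigma_{s,k}=t^{s/2}\xi^k(1+\zeta_s\xi)\quad(s\text{ even}),
\]
where $\zeta_s\in\CC$, and $\zeta_s=0$ if $a$ is odd. Let $s$ be an integer with $2k<s<2b-2k$, and assume that $s$ is even or that $a$ is odd. Then
\[
\sigma_{s,k}^2-\sigma_{s-1,k}\,\sigma_{s+1,k}\neq0,
\]
because $1+\xi$ is not the square of a polynomial. This element of $R_2$ has valuation $(2s,2k+1)$ or $(2s,2k+2)$, and weight at least $2\min(P(s),Q(s))$. By concavity, $\Psi(s,k+\frac12)\geq\min(P(s),Q(s))$ in both cases. Since $\Psi(s,k)\geq\max(P(s),Q(s))$, we get
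\begin{equation}\label{pq}
\Psi(s,k)+\Psi(s,k+\tfrac12)\geq P(s)+Q(s).
\end{equation}

If $a$ is even, we sum (\ref{pq}) over the even values of $s$. This gives
\[
\sum_sw(s,k)\leq l\psi(k)+l\psi(k+\tfrac12)+O(1),
\]
which is the claim. If $a$ is odd, then (\ref{pq}) holds at all integers of $[2k+1,2b-2k-1]$, and so on the whole interval by concavity. Thus $2l\psi(k)+(2l-2)\psi(k+\frac12)\geq\int P+\int Q$. By symmetry,
\[
\sum_sw(s,k)=\frac12\int P+\frac12\int Q+P(2k)+Q(2k+1).
\]
Moreover $P(2k)\leq\psi(k)$ and $Q(2k+1)\leq\Psi(2k+1,k)\leq\frac l{l-1}\psi(k)$. These inequalities prove (\ref{excess}) for odd $a$.

\emph{Step 4: conclusion.} In (\ref{rows}) we use $\bar\psi\geq\frac12(\psi(0)+\psi(a/2))$, and we bound $\psi$ below by its linear interpolation at $0,1,\ldots,k,k+\frac12$ and $a/2$. For a function that is linear on $[i,i+1]$, the integral against the length of the rows exceeds the trapezoidal value by $\frac23$ of the increment of the function. For even $a$ we obtain
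\[
\mu\geq E+\tfrac23\big(\psi(i_*)-\psi(0)\big)+(b-a)\delta'-O(1/b),
\]
where $\delta'=\psi(k+\frac12)-\frac12(\psi(k)+\psi(k+1))\geq0$. For odd $a$, the last half interval gives
\[
\int_k^{k+1/2}(2b-4i+1)\psi(i)\,di\geq l\psi(k)-\Big(\frac l2-\frac1{12}\Big)\delta,
\]
and we obtain
\[
\mu\geq E+\tfrac23\big(\psi(i_*)-\psi(0)\big)-\Big(\frac l2+\frac5{12}\Big)\delta-O(1/b).
\]
Here $(\frac l2+\frac5{12})\delta\leq\frac23E+O(1/b)$, by (\ref{excess}) and because $E\geq0$. So for both parities
\begin{equation}\label{last}
\mu\geq\tfrac13E+\tfrac23\big(\psi(i_*)-\psi(0)\big)-O(1/b).
\end{equation}

Since $\mu<0$, the number $E$ is bounded, and so is $b\delta'$ when $a$ is even. By (\ref{excess}) it follows that $\psi(k)-\psi(a/2)\leq O(1/b)$, because this difference equals $\delta$ for odd $a$ and $2\delta+2\delta'$ for even $a$. By concavity, $\psi(i)\leq\psi(i')+O(1/b)$ for all integers $0\leq i\leq i'\leq i_*$. Some row contains the weight $0$, so $E\geq\psi(0)-O(1/b)$. Some row contains the weight $1$ and thus has mean at least $\frac12$, so $\psi(i_*)\geq\frac12-O(1/b)$. Now (\ref{last}) gives
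\[
\mu\geq\tfrac13\psi(i_*)-O(1/b)\geq\tfrac16-O(1/b),
\]
which is a contradiction for large $b$.
\end{proof}

\begin{rmk}\label{order}
Let $a=2i_*$ be even, and take $w(s,i)=i$. Then $\Psi(s,i)=i$, and a direct computation gives
\[
\mu=\frac{2i_*}3-\frac{i_*^2(i_*+1)}{6(b-i_*)} .
\]
So $W_\infty$ is unstable when $a<b<a(a+10)/16$. The involution of $W_\infty$ conjugates the torus action to its inverse, so the torus acts on the Chow form with weight zero. It follows that every $W$ with a fiber of type $I_n^*$, $n\geq1$, is unstable in the same range. In particular, such a surface is unstable for all large even multiples of any fixed ample class $aS+bF$.
\end{rmk}

\subsection{Miranda's compactification as a Chow quotient}

We recall the construction of \cite{Mir81}. The group $\CC^\times\times SL_2$ acts on pairs $(f_4,f_6)$. A pair is semistable if and only if there is no point where $\ord f_4>2$ and $\ord f_6>3$. The compactification is the quotient $\mathcal M$ of the set $U$ of semistable pairs. The pairs in $U$ with nonzero discriminant define the Weierstrass models without fibers of type $II^*$, $III^*$ or $IV^*$. The remaining pairs in $U$ define $W_\infty$.

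\begin{proof}[Proof of Theorem \ref{m3}]
We apply Theorem \ref{m2} with $m=1$ and $L=aS$. The threshold is $\frac12$. By Table \ref{fibers}, $W$ is stable if all fibers are reduced, and unstable if there is a fiber of type $II^*$, $III^*$ or $IV^*$. The bound on $b$ depends only on $a$, by Theorem \ref{m1} (iii).

In the remaining case there is a fiber of type $I_n^*$, and the closure of the orbit of the Chow point contains a surface $W_0$ with data $(\alpha t_0^2t_1^2,\beta t_0^3t_1^3)$. If $W_0=W_\infty$, it is semistable by Proposition \ref{nodal}. Otherwise $W_0$ has two fibers of type $I_0^*$, at which $\gamma_q=\frac12\hgt(W_0)$, and no other singular fibers. It has automorphisms that cover $t\mapsto1/t$ and all the rescalings of $t$, so it is semistable by Proposition \ref{symmetric}. Semistability is an open condition, so $W$ is semistable. It is not stable, because $W_0$ has infinite stabilizer. This proves (i) and (ii).

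The Weierstrass equation defines a flat family of embedded surfaces over $U$, and we have shown that all of them are Chow semistable. We obtain a morphism $\pi$ from $\mathcal M$ to the GIT quotient of the Chow variety. Two stable surfaces with the same image are projectively equivalent. Such an equivalence preserves $-K_W\sim F$ and $aS+bF$, so it preserves the fibration and the section. Hence $\pi$ is injective on the stable locus, and it is birational onto its image.

Finally, the complement of $U$ in the affine space of all pairs has codimension at least two. So every linearized line bundle on $U$ is given by a character of $\CC^\times\times SL_2$, and $\mathcal M$ has Picard rank one. The non-constant morphism $\pi$ is therefore finite. Since $\mathcal M$ is normal and projective, it is the normalization of $\pi(\mathcal M)$.
\end{proof}

\end{document}
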